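# Completeness of Lilac for Probing Security, Uniformly in the Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kura and Takashima proved that a masked program is noninterfering if and only if a certain Hoare triple of the separation logic Lilac is *valid*. We show that "valid" can be replaced by "*derivable* from their proof rules". Over a fixed finite group this holds for every program. Our main theorem is uniform in the group. It concerns programs that process their random samples by addition, subtraction, equality tests and branching. If such a program is noninterfering over every finite abelian group, then a single derivation proves this for all groups at once. We also show that noninterference over all finite abelian groups is decidable, and is $\mathsf{C_=P}$-complete.

## 1. Background and results

### 1.1 Setting

We use the language APPL of [KT]. Programs are built from $\mathtt{ret}\,E$, sequencing, uniform sampling from a finite abelian group $K$, and for-loops with static bounds. Expressions include constants, tuples, group and Boolean operations, equality tests and conditionals. A *structure* is a finite abelian group $K$ with an interpretation of the constant and operation symbols.

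Fix a program $M$ with inputs $X=(P,S)$ and a tuple $Y_{\mathcal O}$ of probed outputs. Internal variables are exposed as outputs, as in [KT]. The program is *noninterfering* (NI) if a simulator that sees only $P$ can produce the distribution of $Y_{\mathcal O}$. This is $(\mathcal I,\mathcal O)$-NI with $\mathcal I=P$.

Unrolling $M$ gives an expression $F_M(X,R)$ for its output, where $R=(R_1,\dots,R_n)$ are the samples. Let $F$ be the probed part of $F_M$. Put $G(P,R)=F(P,s_0,R)$, where $s_0$ consists of zeros and the value false. Then $M$ is NI exactly when
$$\#\{r: F(p,s,r)=y\}=\#\{r: G(p,r)=y\}\qquad\text{for all }p,s,y. \tag{$*$}$$
Indeed, a simulator makes the left side independent of $s$. Conversely, under $(*)$, running $M$ on $(P,s_0)$ is a simulator.

### 1.2 What was known

The main theorem of [KT] (Theorem V.1) states that $M$ is NI if and only if the Lilac triple
$$\mathsf T:\qquad \{\mathbf{own}\,X\}\ M\ \{Y.\ \mathbf C_{p\leftarrow P}(\mathbf{own}\,S * \mathbf{own}\,Y_{\mathcal O})\}$$
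is valid. That paper also extends the rules of Lilac [LAH] and applies them to four algorithms. It does not show that the rules suffice in general.

The closest related results are these.

- Bijective substitution of uniform samples is the sound proof method behind maskVerif [BBD+].
- IronMask [BMRT] is a complete verifier for gadgets with linear randomness and for a class of quadratic gadgets. These gadgets have no equality tests.
- Jutla and Roy [JR] prove completeness theorems on the form of simulators for programs with XOR and equality guards, in characteristic two.
- Barthe, Jacomme and Kremer [BJK] decide equivalence of programs with multiplication and conditionals over all fields $\mathbb F_{q^k}$, for fixed $q$, in doubly exponential time. For additive programs this covers the groups of one fixed prime exponent.

I know of no earlier completeness theorem for the rules of [KT]. Nor do I know an earlier completeness or decidability result for programs with equality tests over all finite abelian groups.

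### 1.3 New results

Let $\mathcal C$ be a class of structures. The triple $\mathsf T$ is *$\mathcal C$-derivable* if it has one derivation, in the system recalled in Section 2, whose side conditions hold in every member of $\mathcal C$. The side conditions involve no probabilities. Each says that two expressions denote the same function, or that an expression is bijective in one variable of type $K$.

A *move* is an assignment $r_i:=E(x,r)$ such that, throughout $\mathcal C$, the expression $E$ is bijective in $r_i$ for all values of the other variables. A *$\mathcal C$-certificate* is a finite sequence of moves, with composite $r\mapsto\pi_x(r)$, together with an expression $H$ such that
$$F(p,s,r)=H(p,\pi_{p,s}(r))\qquad\text{throughout }\mathcal C .$$

Consider four conditions.

1. $M$ is NI in every structure of $\mathcal C$.
2. $\mathsf T$ is valid in every structure of $\mathcal C$.
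3. $M$ has a $\mathcal C$-certificate.
4. $\mathsf T$ is $\mathcal C$-derivable.

The theorem of [KT] is (1)⇔(2). Soundness of the rules [LAH, KT] gives (4)⇒(2). We prove (1)⇒(3)⇒(4), without using the semantics of Lilac.

**Theorem A (fixed structure).** If $\mathcal C$ consists of one structure, with a constant for each element of $K$, then (1)–(4) are equivalent for every APPL program. For $n\ge1$ samples, $2n-1$ moves suffice, and so do $2n-1$ uses of the rule Unif-Bijection. The bound on moves is optimal whenever $|K|\geq2$.

The derivations in Theorem A use lookup tables that depend on $K$. The main theorem removes this dependence.

Call $M$ *additive* if the following hold.

- Its inputs and outputs have types built from $K$ and $\mathtt{bool}$.
- After unrolling, it uses only $0,+,-$, equality tests, Boolean operations, conditionals, tuples, and *extra symbols* $K^k\to K$ with $k\ge0$.
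- No sample occurs in an argument of an extra symbol.

For each masking order, all four algorithms verified in [KT] are additive. In particular, SecMult multiplies only input shares.

For $e\ge0$, let $\mathcal C_e$ be the class of finite abelian groups with $eK=0$, with all interpretations of the extra symbols. Thus $\mathcal C_0$ contains every finite abelian group, and $\mathcal C_2$ contains bit strings of every length.

**Theorem B (main theorem).** For every additive program and every $e\geq0$, conditions (1)–(4) are equivalent for $\mathcal C=\mathcal C_e$. When they hold, a certificate and a derivation can be computed.

**Theorem C.** For each fixed $e\neq1$, deciding whether an additive straight-line program is NI throughout $\mathcal C_e$ is $\mathsf{C_=P}$-complete.

The notions $t$-NI, $t$-SNI and $t$-NIU all have the form "for each allowed $\mathcal O$ there is an allowed $\mathcal I$ such that $M$ is $(\mathcal I,\mathcal O)$-NI". A priori, $\mathcal I$ could depend on the group.

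**Corollary D.** An additive program without extra symbols has one of these properties throughout $\mathcal C_e$ if and only if, for each allowed $\mathcal O$, there is a single allowed $\mathcal I$ whose triple is $\mathcal C_e$-derivable.

Section 7 shows that (1)⇒(3) fails for the class of finite fields when samples may be multiplied.

Our results concern one program, and hence one masking order, at a time. We give no bound on the size of the derivation in Theorem B.

## 2. From certificates to derivations

Write $E\approx E'$ for almost-sure equality and $\mathsf U(E)$ for $E\sim\mathbf{unif}\,K$. We use:

- the Hoare rules H-Ret, H-Unif, H-Let, H-For, H-Conseq and H-Frame of [KT];
- the structural rules of affine separation logic, substitution of expressions for random variables, and symmetry of $\approx$;
- *conversion*, which replaces an expression by one denoting the same function.

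Conversion is used tacitly in [KT]. It is sound because satisfaction depends on expressions only through their denotations. As in the examples of [KT], a loop invariant is a family of formulas indexed by the counter, and it is checked at each counter value in range.

The remaining rules we need all appear in [KT].

| Name | Rule |
|---|---|
| Own | $\mathsf U(E)\vdash\mathbf{own}\,E$;  $\mathbf{own}(E_1,\dots,E_k)\dashv\vdash\bigwedge_i\mathbf{own}\,E_i$;  $\mathbf{own}\,Z\vdash\mathbf{own}\,E(Z)$ if $E$ has no other random variables |
| Eq-Conj | $\phi\wedge (E\approx E')\dashv\vdash\phi*(E\approx E')$ |
| Congruence | $\mathbf{own}(H[E],H[E'])\wedge E\approx E'\vdash H[E]\approx H[E']$ |
| Transfer | $\mathbf{own}\,E\wedge E\approx E'\vdash\mathbf{own}\,E'$;  $\mathsf U(E)\wedge E\approx E'\vdash\mathsf U(E')$ |
| Dist | $\mathsf U(E)\wedge(\mathbf{own}\,E*\phi)\vdash\mathsf U(E)*\phi$ |
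| C-Entail, C-And | $\mathbf C$ is monotone and distributes over $\wedge$ |
| C-Subst | $\mathbf{own}\,Z\vdash\mathbf C_{z\leftarrow Z}(Z\approx z)$ |
| C-Unif | $\mathbf{own}\,Z\wedge\mathbf C_{z\leftarrow Z}\mathsf U(E)\vdash\mathbf{own}\,Z*\mathsf U(E)$ |
| Gen-Weak-Union | $\phi*\mathbf{own}(Z,W)\vdash\mathbf C_{z\leftarrow Z}(\phi*\mathbf{own}(Z,W))$ |
| Contraction | $(\mathbf{own}\,W*\mathbf{own}\,Z)\wedge\mathbf C_{z\leftarrow Z}(\mathbf{own}\,W*\mathbf{own}\,V)\vdash\mathbf{own}\,W*\mathbf{own}(Z,V)$ |
| Unif-Bijection | $\mathsf U(V)\vdash\mathsf U(E(z,V))$, if $z$ is deterministic and each $E(z,\cdot)$ permutes $K$ |

**Lemma 2.1.** The following are derivable.

(a) $(\mathbf{own}\,W*\mathbf{own}\,Z)\wedge(\mathbf{own}(W,Z)*\mathbf{own}\,V)\vdash\mathbf{own}\,W*\mathbf{own}(Z,V)$.

(b) $\mathbf{own}\,Z*\mathsf U(V)\vdash\mathbf{own}\,Z*\mathsf U(E(Z,V))$, if $E$ is bijective in its last argument.

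(c) $\mathbf{own}(P,S)*\mathbf{own}\,V\vdash\mathbf C_{p\leftarrow P}(\mathbf{own}\,S*\mathbf{own}\,H(P,V))$.

Only (b), which also appears in [KT], uses Unif-Bijection, and it does so once.

*Proof.* (a) Gen-Weak-Union and Own turn the second conjunct into $\mathbf C_{z\leftarrow Z}(\mathbf{own}\,W*\mathbf{own}\,V)$. Apply Contraction.

(b) By Gen-Weak-Union, C-Subst and C-And, the premise entails
$$\mathbf C_{z\leftarrow Z}\big((\mathsf U(V)*\mathbf{own}\,Z)\wedge Z\approx z\big).$$
Under the modality, Own and Congruence give $E(z,V)\approx E(Z,V)$. Unif-Bijection gives $\mathsf U(E(z,V))$, so Transfer gives $\mathsf U(E(Z,V))$. The premise also entails $\mathbf{own}\,Z$, so C-Unif applies.

(c) In the same way we obtain, under $\mathbf C_{p\leftarrow P}$,
$$(\mathbf{own}\,S*\mathbf{own}\,V)\wedge H(p,V)\approx H(P,V).$$
Two uses of Eq-Conj move the equation into the second factor. There Own gives $\mathbf{own}\,H(p,V)$, and Transfer gives $\mathbf{own}\,H(P,V)$. ∎

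**Proposition 2.2.** A $\mathcal C$-certificate with $k$ moves yields a $\mathcal C$-derivation of $\mathsf T$ with $k$ uses of Unif-Bijection.

*Proof.* Put $\mathsf U^*(R)=\mathsf U(R_1)*\dots*\mathsf U(R_n)$. For a postcondition $Q$, define
$$\mathsf W_M(Q)=\forall_{\rm rv}R.\ \big(\mathsf U^*(R)\mathrel{-\!\!*}Q[F_M/Y]\big).$$
The triple $\{\mathsf W_M(Q)\}\,M\,\{Y.\,Q\}$ is derivable by induction on $M$, using H-Conseq in each case.

- For $\mathtt{ret}$, use H-Ret.
- For sampling, H-Unif and H-Frame give the postcondition $\mathsf U(Y)*\mathsf W_M(Q)$, which entails $Q$.
- For sequencing, currying gives $\mathsf W_{Z\leftarrow M_1;M_2}(Q)\vdash\mathsf W_{M_1}(\mathsf W_{M_2}(Q))$. Apply H-Let.
- For a loop, use H-For. The invariant at counter $i$ is $\mathsf W_{L_i}(Q)$, where $L_i$ consists of the remaining iterations. Currying again proves each premise.

It therefore suffices to derive
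$$\mathbf{own}\,X*\mathsf U^*(R)\ \vdash\ \mathbf C_{p\leftarrow P}(\mathbf{own}\,S*\mathbf{own}\,F(X,R)).$$
For an $n$-tuple $V$ of expressions, let $V_{-i}$ be $V$ without its $i$th entry, and put
$$\Psi(V)=\mathbf{own}\,X\wedge\bigwedge_{i=1}^n\Psi_i(V),\qquad \Psi_i(V)=\mathbf{own}(X,V_{-i})*\mathsf U(V_i).$$
By Own and the structural rules, $\mathbf{own}\,X*\mathsf U^*(R)\vdash\Psi(R)$.

Suppose a move on coordinate $i$ turns $V$ into $V'$. We claim that $\Psi(V)\vdash\Psi(V')$. Lemma 2.1(b) gives $\Psi(V)\vdash\Psi(V)\wedge\Psi_i(V')$. Now let $j\ne i$, and let $Z$ consist of $X$ and all $V_l$ with $l\neq i,j$. Then
$$\Psi_j(V)\vdash\mathsf U(V_j)\wedge(\mathbf{own}\,V_j*\mathbf{own}\,Z),\qquad \Psi_i(V')\vdash\mathbf{own}(V_j,Z)*\mathbf{own}\,V_i'.$$
Lemma 2.1(a) gives $\mathbf{own}\,V_j*\mathbf{own}(Z,V_i')$, and Dist gives $\Psi_j(V')$. This proves the claim.

After all the moves we have $\Psi(V)$ for $V=\pi_X(R)$. By induction on $j$, Lemma 2.1(a) and $\Psi_j(V)$ give $\mathbf{own}\,X*\mathbf{own}(V_1,\dots,V_j)$. Take $j=n$, apply Lemma 2.1(c), and convert $H(P,V)$ to $F(X,R)$. ∎

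This proves (3)⇒(4) for every class $\mathcal C$.

## 3. Proof of Theorem A

We use the rearrangeability of Beneš networks in the form given in [BGT, Section 4]:

> For a finite set $K$, every permutation of $K^n$ is a composite of $2n-1$ maps that change only the coordinates $1,2,\dots,n,\dots,2,1$, respectively.

Each factor is bijective, since the composite is bijective and $K^n$ is finite.

Suppose $M$ is NI. If $n=0$, then $F=G$ and the empty sequence of moves is a certificate. Let $n\geq1$. For an input $x=(p,s)$, put
$$\rho_x=\{(r,r')\in K^n\times K^n: F(x,r)=G(p,r')\}.$$
By $(*)$, the relation $\rho_x$ contains the graph of a permutation. Only finitely many relations occur, even if some inputs have the infinite type $\mathtt{index}$. For each relation that occurs, choose such a permutation and factor it as above.

Finitely many equality tests determine $\rho_x$ and the current value of $r$. So the $k$th factor, as a function of $(x,r)$, is given by an APPL expression. These $2n-1$ moves, with $H=G$, form a certificate. Proposition 2.2 completes the equivalence.

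For optimality, let $P$ be empty and let $S$ be the table of a map $K^n\to K^n$. The program samples $R$ and returns $S(R)$ if $S$ is a permutation, and $R$ otherwise. It is NI. In any certificate, $H\circ\pi_s=s$ for every permutation $s$. Hence $H$ is bijective, and $\pi_s$ ranges over all permutations of $K^n$.

In particular, every coordinate is assigned at least once. If there are at most $2n-2$ moves, then two coordinates $i,j$ are assigned exactly once, say $i$ first. Choose $s$ so that $\pi_s$ exchanges these two coordinates. Just after the assignment to $i$, both coordinates hold the initial value of $r_j$. This contradicts bijectivity of the moves. (A similar argument about permuting variables appears in [BGT].) ∎

## 4. Equidistribution over all finite abelian groups

Fix variables $x=(x_1,\dots,x_m)$ and $r=(r_1,\dots,r_n)$. A *point* is a tuple $z=(x,r)\in K^{m+n}$ in any abelian group $K$, possibly infinite. A *form* is an integer linear form in these variables.

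A *definable set* is a Boolean combination of equations $\ell(z)=0$, where the $\ell$ are forms. A *definable map* is a finite case distinction over definable sets that returns, in each case, a tuple of forms and Boolean constants. These are exactly the maps given by additive expressions without extra symbols.

An *elementary map* is a definable map from points to points that changes only one coordinate $r_i$ and has a definable inverse. It is a move in every finite abelian group.

Definable maps $F,G$ are *equidistributed* if
$$\#\{r:F(x,r)=y\}=\#\{r:G(x,r)=y\}$$
for all $x,y$ over every finite abelian group.

**Theorem 4.1.** If $F$ and $G$ are equidistributed, there is a composite $\pi$ of elementary maps such that $F=G\circ\pi$ in every abelian group.

The proof shrinks the set on which $F$ and $G$ differ. We take a most generic point $a$ of this set and use counting to find a point $b$ with $G(b)=F(a)$. We then move $a$ to $b$, while controlling the effect on all other points that are at least as generic. Definable bijections within a fixed module are studied in [Ku]. Here the bijection must come from finite counts, work in all groups, and factor into single-coordinate maps.

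### 4.1 Types and sizes

Write $\langle z\rangle$ for the subgroup generated by the coordinates of $z$. The *type* of $z$ is the group $N(z)\le\mathbb Z^{m+n}$ of forms vanishing at $z$. Thus $\langle z\rangle\cong\mathbb Z^{m+n}/N(z)$.

The *size* of a finitely generated abelian group is the pair (rank, order of the torsion subgroup). Sizes are well-ordered lexicographically. The size of $z$ is that of $\langle z\rangle$.

Homomorphisms act coordinatewise on tuples and leave Boolean entries unchanged. We use four facts.

**(F1)** A proper quotient has strictly smaller size. Indeed, if the rank does not drop, then the kernel is a nontrivial finite group, so the torsion subgroup shrinks.

**(F2)** Membership in a definable set depends only on the type. Definable maps commute with injective homomorphisms. An elementary map preserves $\langle z\rangle$, because both it and its inverse return integer combinations of the coordinates.

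For the next two facts, let $\Lambda$ be a finite set of forms containing all those tested in the definable sets and maps under discussion.

**(F3)** For a point $z$, let $\hat z$ be the image of the standard basis in $\mathbb Z^{m+n}/\langle\Lambda\cap N(z)\rangle$. There are only finitely many such points. The same members of $\Lambda$ vanish at $\hat z$ and at $z$. The natural surjection $\langle\hat z\rangle\to\langle z\rangle$ therefore sends $F(\hat z)$ to $F(z)$, for each map $F$ under discussion. Together with (F1), this shows that a nonempty definable set has a maximal size, and that its points of that size have finitely many types.

**(F4)** If $A$ is finitely generated, then $\bigcap_j j!A=0$. So for all large $j$, the same members of $\Lambda$ vanish at $z$ and at its image in the finite group $\langle z\rangle/j!\langle z\rangle$.

For a subgroup $B$ of a finitely generated abelian group $A$, let $\overline B$ be the subgroup of elements with a positive multiple in $B$. Then $\overline B/B$ is finite, and $A=\overline B\oplus A_0$ with $A_0$ free.

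### 4.2 Finding a matching point

**Lemma 4.2.** Let $A,A'$ be finitely generated abelian groups, with tuples $\beta,\beta'$ of equal length. Suppose that for infinitely many $j$ there is a surjection $A'\to A/j!A$ sending $\beta'$ to the image of $\beta$. Then there is a surjection $A'\to A$ sending $\beta'$ to $\beta$.

*Proof.* Let $B=\langle\beta\rangle$ and $q=2[\overline B:B]$. The group $\mathrm{Hom}(A',A/qA)$ is finite. So infinitely many of the given surjections reduce to the same surjection $\theta:A'\to A/qA$.

We first find $\varphi:A'\to A$ that lifts $\theta$ and sends $\beta'$ to $\beta$. Take a finite presentation of $A'$ with generators $g_i$, and lifts $t_i\in A$ of $\theta(g_i)$. The requirements on $u_i=\varphi(g_i)$ are:

- the $u_i$ satisfy the relations of $A'$;
- $\varphi(\beta')=\beta$;
- $u_i-qv_i=t_i$ for some $v_i\in A$.

They form a finite system $L(u,v)=c$ over $A$ with integer coefficients. This system is solvable modulo $j!A$ for infinitely many $j$. By (F4), the class of $c$ in the finitely generated group $\operatorname{coker}L$ is zero. So $\varphi$ exists.

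Since $\theta$ is onto, $Q=A/\varphi(A')$ satisfies $qQ=Q$. As $q\ge2$, the group $Q$ is finite, and multiplication by $q$ is bijective on it. Now $q\overline B\subseteq B\subseteq\varphi(A')$, so $\overline B\subseteq\varphi(A')$.

Write $A=\overline B\oplus A_0$ with $A_0$ free. Then $\varphi(A')=\overline B\oplus A_1$, with $A_1$ of finite index in $A_0$. Compose $\varphi$ with the identity on $\overline B$ and any isomorphism $A_1\to A_0$. ∎

**Lemma 4.3.** Let $F,G$ be equidistributed and let $D=\{z:F(z)\neq G(z)\}$. Suppose $a\in D$ has maximal size. Then there is $b\in D$ with the same $x$-part as $a$, with $\langle b\rangle=\langle a\rangle$, and with $G(b)=F(a)$.

*Proof.* Subtracting the points where $F=G$ shows that, over every finite $K$,
$$\#\{r:(x,r)\in D,\ F(x,r)=y\}=\#\{r:(x,r)\in D,\ G(x,r)=y\}.$$
The equality persists if both sides also require $\langle x,r\rangle=K$. To see this, sort the solutions by the subgroup they generate and induct on $|K|$. This passage to surjections is Lovász's counting argument [Lo].

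Put $A=\langle a\rangle$. By (F4), for large $j$ the image $a_j$ of $a$ in $A/j!A$ lies in $D$, and $F(a_j)$ is the image of $F(a)$. The point $a_j$ generates $A/j!A$. Hence some $b_j\in D$ generates $A/j!A$, has the same $x$-part as $a_j$, and satisfies $G(b_j)=F(a_j)$.

By (F3), $\hat b_j$ equals one fixed point $b'\in D$ for infinitely many $j$. The surjections $\langle b'\rangle\to A/j!A$ send the pair $(x(b'),G(b'))$ to the image of $(x(a),F(a))$. In particular, the Boolean entries of $G(b')$ and $F(a)$ agree.

Lemma 4.2, applied to the group entries, gives a surjection $\varphi:\langle b'\rangle\to A$ sending $(x(b'),G(b'))$ to $(x(a),F(a))$. By maximality of $a$ and (F1), $\varphi$ is an isomorphism. By (F2), $b=\varphi(b')$ has the required properties. ∎

### 4.3 Moving one point to another

Fix a finitely generated abelian group $A$ and $x\in A^m$, and put $B=\langle x\rangle$. Let $\Gamma$ be the group of automorphisms of $A$ that fix $B$ pointwise. Call $\gamma\in\Gamma$ *simple* if $(\gamma-1)A$ is cyclic.

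The next lemma adapts the classical factorization of linear maps into rank-one perturbations of the identity [Di].

**Lemma 4.4.** The simple automorphisms generate $\Gamma$.

*Proof.* Write $A=\overline B\oplus\mathbb Z^k$. Every $\gamma\in\Gamma$ maps $\overline B$ onto itself. So $\gamma$ is a product of $\gamma|_{\overline B}\oplus\mathrm{id}$ and a map
$$(u,v)\mapsto(u+h(v),\,gv),\qquad h\in\mathrm{Hom}(\mathbb Z^k,\overline B),\quad g\in GL_k(\mathbb Z).$$
The latter map is a product of elementary matrices, sign changes, and maps that add an element of $\overline B$ to one basis vector. All of these are simple.

The former map minus the identity has finite image, a quotient of $\overline B/B$. So it remains to treat $\gamma\in\Gamma$ for which $W=(\gamma-1)A$ is finite. We induct on $|W|$, which is the index of the fixed subgroup of $\gamma$.

Suppose $W\ne0$. Take a prime $p$ dividing $|W|$, and $t\in W$ of maximal $p$-power order $p^\nu$. Since $\gamma W=W$, the element $\gamma t$ lies in $W$ and has the same order. Each of $t$ and $\gamma t$ thus generates a direct summand of $W$.

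Consequently, the homomorphisms $\lambda:W\to\mathbb Z/p^\nu$ for which $\lambda(t)$ is a nonunit form a proper subgroup. The same holds for $\gamma t$. No group is the union of two proper subgroups, so some $\lambda$ makes both values units. Rescale it so that $\lambda(t)=1$, and define
$$\chi(z)=\lambda(\gamma z-z),\qquad \delta(z)=z+\chi(z)\,t .$$
The element $u=1+\chi(t)=\lambda(\gamma t)$ is a unit. Direct substitution shows that $z\mapsto z-u^{-1}\chi(z)t$ is inverse to $\delta$.

The map $\delta$ fixes everything that $\gamma$ fixes, so it is a simple element of $\Gamma$. Choose $z_0$ with $\gamma z_0-z_0=t$. Then $\delta z_0=\gamma z_0$. Hence $\delta^{-1}\gamma$ has a strictly larger fixed subgroup than $\gamma$, and induction applies. ∎

Let $\Omega$ be the set of points $(x,r)\in A^{m+n}$ that generate $A$, with $x$ as fixed above. Assume that $\Omega\neq\emptyset$. Two points of $\Omega$ are *adjacent* if they differ in at most one coordinate.

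The next lemma is a variant of known facts on generating tuples of abelian groups [DG].

**Lemma 4.5.**

(i) The adjacency graph on $\Omega$ is connected.

(ii) If $\gamma\in\Gamma$ is simple, then some $c\in\Omega$ is adjacent to $\gamma c$.

*Proof.* Both claims are trivial for $n=0$. For $n\geq1$ we use the following consequence of Euclid's algorithm. Given a homomorphism $\lambda$ into a cyclic group, operations $r_i:=r_i\pm r_j$ with $i\neq j$ bring any $n$-tuple to one with $r_1,\dots,r_{n-1}\in\ker\lambda$. These operations preserve the generated subgroup. Taking $\lambda=\gamma-1$ proves (ii).

For (i), adding an element of $B$ to one $r_i$ is an adjacency. So it suffices to connect all generating $n$-tuples of $C=A/B$. We do this for every finitely generated abelian group $C$, by induction on $n$.

By the structure theorem, $C=C'\oplus\langle g\rangle$, where either $g$ has infinite order or the order of $g$ annihilates $C$. Apply Euclid's algorithm to the projection onto $\langle g\rangle$. Any generating tuple is then connected to one with $c_1,\dots,c_{n-1}\in C'$.

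The projection maps $\langle c_n\rangle$ onto $\langle g\rangle$, and it does so injectively by the choice of $g$. Hence $C=C'\oplus\langle c_n\rangle$, and $c_1,\dots,c_{n-1}$ generate $C'$. Replace $c_n$ by $g$ in one step, and apply induction to $C'$. ∎

Call a point, in any abelian group, *large* if its size is at least the size of $A$.

**Lemma 4.6.** For all $a,b\in\Omega$, some composite of elementary maps sends $a$ to $b$ and fixes every large point whose type is neither $N(a)$ nor $N(b)$.

*Proof.* The group $\Gamma$ acts on $\Omega$. Two points of $\Omega$ lie in the same orbit exactly when they have the same type.

Let $\mathcal G$ be the group of composites of elementary maps that fix every large point whose type does not occur in $\Omega$. By (F2), $\mathcal G$ permutes $\Omega$ and commutes with $\Gamma$. Also by (F2), an element of $\mathcal G$ that fixes a point fixes all points of the same type.

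Write $a\sim b$ if some $\pi\in\mathcal G$ sends $a$ to $b$ and fixes $\Omega\setminus(\Gamma a\cup\Gamma b)$ pointwise. It suffices to prove $a\sim b$ for all $a,b\in\Omega$. Conjugation shows that
$$a\sim b\ \Longrightarrow\ \pi a\sim\pi b\qquad(\pi\in\mathcal G). \tag{†}$$

*Step 1: adjacent points $c,d$ satisfy $c\sim d$.* We may assume that they differ in exactly one coordinate $r_i$.

The set $V_c=\{z:N(c)\subseteq N(z)\}$ is definable, because $N(c)$ is finitely generated. Its points over a group $K$ are the $h(c)$ with $h\in\mathrm{Hom}(A,K)$. Define $V_d$ in the same way.

Both $c$ and $d$ generate $A$. So there are integer linear maps $U,U'$, changing only the coordinate $r_i$, with $Uc=d$ and $U'd=c$. They restrict to mutually inverse bijections $h(c)\leftrightarrow h(d)$ between $V_c$ and $V_d$.

- If $N(c)=N(d)$, let $\tau$ equal $U$ on $V_c$ and the identity elsewhere.
- Otherwise, (F1) gives $c\notin V_d$ and $d\notin V_c$. The definable sets
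$$\{z\in V_c\setminus V_d:Uz\notin V_c\}\quad\text{and}\quad\{z\in V_d\setminus V_c:U'z\notin V_d\}$$
are disjoint and contain $c$ and $d$ respectively. The maps $U$ and $U'$ exchange them. Let $\tau$ be this exchange, extended by the identity.

In both cases $\tau$ is elementary, sends $c$ to $d$, and moves only points of $V_c\cup V_d$. By (F1), the large points of this union have type $N(c)$ or $N(d)$. So $\tau\in\mathcal G$ and $c\sim d$.

*Step 2: $a\sim\gamma a$ for all $a\in\Omega$ and $\gamma\in\Gamma$.* The set $\Gamma_a=\{\gamma:a\sim\gamma a\}$ is a subgroup of $\Gamma$. Indeed, if $\pi a=\gamma a$ and $\pi'a=\gamma'a$, then $\pi\pi'a=\gamma'\gamma a$ and $\pi^{-1}a=\gamma^{-1}a$.

By Step 1 and Lemma 4.5(i), $\mathcal G$ is transitive on $\Omega$. So (†) shows that $\Gamma_a$ does not depend on $a$. By Step 1 and Lemma 4.5(ii), it contains every simple automorphism. By Lemma 4.4, it equals $\Gamma$.

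*Step 3: the relation $\sim$ is transitive.* Let $\sigma$ witness $a\sim b$ and let $\tau$ witness $b\sim c$.

- If $\Gamma a=\Gamma c$, use Step 2.
- If $\Gamma b$ equals $\Gamma a$ or $\Gamma c$, then $\tau\sigma$ witnesses $a\sim c$.
- Otherwise $\tau$ fixes $a$, and (†) gives $a=\tau a\sim\tau b=c$.

Steps 1 and 3, with Lemma 4.5(i), finish the proof. ∎

### 4.4 Proof of Theorem 4.1

Let $D=\{z:F(z)\ne G(z)\}$. If $D$ has no point in any abelian group, take $\pi=\mathrm{id}$.

Otherwise let $s$ be the maximal size in $D$, and let $k$ be the number of types of that size in $D$. By (F3), $s$ exists and $k$ is finite. We use well-founded induction on $(s,k)$, ordered lexicographically.

Choose $a\in D$ of size $s$. Take $b$ from Lemma 4.3, and take $\pi$ from Lemma 4.6 with $A=\langle a\rangle$. The map $G'=G\circ\pi$ is definable and equidistributed with $F$. Let $D'=\{z:F(z)\neq G'(z)\}$. Then:

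- $G'(a)=G(b)=F(a)$, so the type $N(a)$ does not occur in $D'$;
- a large point of type other than $N(a),N(b)$ lies in $D'$ exactly when it lies in $D$;
- the type $N(b)$ already occurs in $D$.

So the types of large points in $D'$ form a proper subset of those in $D$. Hence either $D'$ is empty or its pair $(s,k)$ is smaller. By induction, $F=G'\circ\pi'=G\circ\pi\circ\pi'$ for a composite $\pi'$ of elementary maps. ∎

## 5. Proof of Theorem B

It remains to prove (1)⇒(3) and computability. We reduce to Theorem 4.1.

Fix a valuation $b$ of the Boolean inputs. We remove the extra symbols by Ackermann's reduction. For each subterm $f(t)$ of $F$ or $G$ headed by an extra symbol, introduce a new input variable $w_{f(t)}$. Replace these subterms by their variables, including inside the arguments $t$.

Let $Z$ be the conjunction of the following conditions:

- $t=t'\Rightarrow w_{f(t)}=w_{f(t')}$, for all pairs of such subterms with the same head;
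- $ez=0$, for every coordinate $z$ of $(x,w,r)$.

The conditions of the first kind do not involve $r$, since $M$ is additive. They hold exactly when $w$ arises from $x$ under some interpretation of the extra symbols.

Let $\tilde F_b,\tilde G_b$ be the resulting maps on $Z$, extended by a common constant outside $Z$. They are definable. We claim:

> $M$ is NI throughout $\mathcal C_e$ if and only if $\tilde F_b$ and $\tilde G_b$ are equidistributed for every $b$.

The "if" direction follows from $(*)$. For the converse, fix a finite abelian group $K$ and values $(x,w)$. If no $r$ satisfies $Z$, then the two maps coincide at these values. Otherwise $(x,w)$ arises from a structure on the subgroup $K[e]=\{k:ek=0\}$, and $Z$ holds exactly for $r\in K[e]^n$. Apply $(*)$ in that structure.

Now assume (1). For each $b$, Theorem 4.1 gives elementary maps with $\tilde F_b=\tilde G_b\circ\pi_b$. Substitute the original terms for the variables $w$. These terms contain no samples, so we obtain moves. Guard each move so that it does nothing unless the Boolean inputs equal $b$, and concatenate the sequences for all $b$.

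In a structure of $\mathcal C_e$, the condition $Z$ always holds after this substitution. So we have a $\mathcal C_e$-certificate with $H=G$. Proposition 2.2 turns it into a derivation.

For computability, enumerate candidate certificates until a correct one appears. Correctness means that finitely many quantifier-free formulas hold identically in $\mathcal C_e$, namely the injectivity of each move and the final identity. Ackermann's reduction, with the conditions $ez=0$, turns this into the emptiness of a definable set over finite abelian groups. By (F3) and (F4), it suffices to test the finitely many points $\hat z$. These tests are questions of membership in integer lattices, which are decidable. ∎

## 6. Proofs of Theorem C and Corollary D

A *pointed group* $\alpha=(A,\beta)$ is a finitely generated abelian group with a tuple of elements, of a fixed length. For a finite abelian group $K$ and a tuple $\kappa$ in $K$, put
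$$h_\alpha(K,\kappa)=\#\{\varphi\in\mathrm{Hom}(A,K):\varphi(\beta)=\kappa\}.$$

**Lemma 6.1.**

(i) The functions $h_\alpha$ of pairwise nonisomorphic pointed groups are linearly independent.

(ii) Isomorphism of pointed groups, given by integer presentations, is decidable in polynomial time.

*Proof.* (i) Suppose there is a nontrivial linear relation. By induction on $|K|$, the same relation holds for the numbers of surjective homomorphisms.

Choose $(A,\beta)$ of maximal size among the terms with nonzero coefficient. It surjects onto $(A/j!A,\beta)$ for every $j$. So some other term with nonzero coefficient does too, and one such term $(A',\beta')$ does so for infinitely many $j$. Lemma 4.2 and (F1) give $(A',\beta')\cong(A,\beta)$, a contradiction.

(ii) We claim that $(A,\beta)\cong(A',\beta')$ if and only if both of the following hold:

- there are homomorphisms in both directions that respect the tuples;
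- $A/\langle\beta\rangle\cong A'/\langle\beta'\rangle$.

Necessity is clear. For sufficiency, $h_{(A,\beta)}(K,\kappa)$ is either $0$ or $|\mathrm{Hom}(A/\langle\beta\rangle,K)|$. So the two conditions make the counting functions equal, and (i) applies.

The first condition asks whether two integer linear systems are solvable. The second compares Smith normal forms. Both take polynomial time [KB]. ∎

### Proof of Theorem C

Recall that $\mathsf{C_=P}$ consists of the zero sets of differences of two $\#\mathsf P$ functions.

*Membership.* The reduction of Section 5, with one new variable per gate carrying an extra symbol, gives polynomial-size circuits for $\tilde F_b$ and $\tilde G_b$.

Fix one circuit and a vector $\sigma$ of outcomes for its equality tests. Each Boolean gate then becomes a constant. Each group-valued gate becomes a form whose coefficients have polynomial bit length. Let the $j$th test become $\ell_j=0$. The indicator that a point has outcome vector $\sigma$ is
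$$\prod_{\sigma_j=1}[\ell_j=0]\ \prod_{\sigma_j=0}\big(1-[\ell_j=0]\big).$$
Expand this product. Each term imposes a system of linear equations, whose solutions in $K$ are the homomorphisms from the group presented by that system. Point this group by its input variables and output forms.

For Boolean input $b$, Boolean output $v$, and group-valued inputs and outputs $\kappa$, the difference of the two fibre sizes is therefore
$$\sum_{i\in J_{b,v}}\varepsilon_i\,h_{\alpha_i}(K,\kappa),\qquad\varepsilon_i=\pm1. \tag{‡}$$
An index $i$ records $b$, the circuit, $\sigma$ and the chosen term. It has polynomial length, and it determines $(b,v)$, $\varepsilon_i$ and a presentation of $\alpha_i$ in polynomial time.

By Lemma 6.1(i), all the functions (‡) vanish exactly when the signs sum to zero within each isomorphism class of each $J_{b,v}$. The sum of the squares of these class sums is
$$\sum_{b,v}\ \sum_{i,i'\in J_{b,v}}\varepsilon_i\varepsilon_{i'}\,[\alpha_i\cong\alpha_{i'}].$$
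By Lemma 6.1(ii), this is a difference of two $\#\mathsf P$ functions. It vanishes exactly when $M$ is NI throughout $\mathcal C_e$.

*Hardness.* Deciding whether a Boolean circuit $\phi$ accepts exactly half of its inputs is $\mathsf{C_=P}$-complete. Given $\phi$, we use von Neumann's method for obtaining fair bits.

For each input bit of $\phi$, sample $R_j$ and $R_j'$. Put $B_j=[R_j=0]$ and $B'_j=[R'_j=0]$, and let $V=\bigwedge_j(B_j\neq B_j')$. On a secret bit $S$, return $V\wedge(S\oplus\phi(B))$.

Over any nontrivial group, $V$ has positive probability, and $B$ is uniform conditionally on $V$. So the program is NI there exactly when $\phi$ is balanced. Over the trivial group it is always NI. Since $e\ne1$, the class $\mathcal C_e$ contains a nontrivial group. ∎

### Proof of Corollary D

The "if" direction follows from Theorem B.

For the converse, fix $\mathcal O$ and let $\mathcal I_1,\dots,\mathcal I_k$ be the allowed input sets. Suppose that none of their triples is $\mathcal C_e$-derivable. By Theorem B, each $\mathcal I_l$ fails over some $K_l\in\mathcal C_e$. This failure is witnessed by a sum (‡) that is nonzero at some $(K_l,\kappa_l)$. We construct one group over which all the $\mathcal I_l$ fail.

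For $j_1,\dots,j_k\geq1$, let $K=K_1^{j_1}\oplus\dots\oplus K_k^{j_k}\in\mathcal C_e$. Place $\kappa_l$ in the first copy of $K_l$. Each $h_\alpha$ is multiplicative over direct sums, and $h_\alpha(K',0)\geq1$ for every $K'$. So the $l$th witnessing sum, evaluated in $K$, has the form
$$f_l(j)=\sum_i c_i\,d_{i1}^{\,j_1}\cdots d_{ik}^{\,j_k},\qquad d_{i1},\dots,d_{ik}>0.$$
At the $l$th unit vector, this expression equals the original nonzero value. So after terms with equal bases are collected, some coefficient is nonzero.

Put $j=(u,u^2,\dots,u^k)$. As $u\to\infty$, a single term of each $f_l$ dominates the others. For large $u$, every $f_l(j)$ is therefore nonzero. Over the resulting group no allowed input set works for $\mathcal O$, contrary to the assumption. ∎

## 7. Multiplying samples

The following example uses the fact that $16$ is an eighth power modulo every odd prime, familiar from Wang's counterexample to Grunwald's theorem [Wa].

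**Proposition 7.1.** Let $\mathcal C$ be the class of finite fields, with symbols $0,1,+,-,\times$. The program with a secret bit $S$,
$$R_1\leftarrow\mathtt{unif}\ K;\quad \mathtt{ret}\ \big(\mathtt{if}\ S\wedge(1+1\ne0)\ \mathtt{then}\ 16R_1^8\ \mathtt{else}\ R_1^8\big),$$
is NI throughout $\mathcal C$. It has no $\mathcal C$-certificate, even if unused samples $R_2,\dots,R_n$ are added.

*Proof.* In characteristic two the output ignores $S$. In odd characteristic, one of $2,-2,-1$ is a square, and
$$(\sqrt{\pm2})^8=(1+\sqrt{-1})^8=16.$$
So $16=c^8$ for some $c\neq0$. Then $16R_1^8=(cR_1)^8$ has the same distribution as $R_1^8$.

Suppose there is a certificate. The injectivity of its moves and its final identity are universal sentences true in all finite fields. They are therefore true in all fields. Indeed, a counterexample, together with the inverses of the relevant nonzero values, generates a finitely generated ring. The quotient of this ring by a maximal ideal is a finite field containing a counterexample.

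Evaluate the certificate at the generic point $r$ of $L=\mathbb Q(r_1,\dots,r_n)$. Put $u=\pi_{\rm false}(r)$ and $v=\pi_{\rm true}(r)$. These rational maps are injective on a nonempty Zariski-open subset of $\mathbb C^n$. In characteristic zero they are therefore birational, so $\mathbb Q(u)=\mathbb Q(v)=L$.

Hence some automorphism of $L$ sends $u$ to $v$. It commutes with the expression $H$, so it sends $H(u)=r_1^8$ to $H(v)=16r_1^8$. Thus $16$ is an eighth power in $L$. Since $\mathbb Q$ is algebraically closed in $L$, it is an eighth power in $\mathbb Q$, which is false. ∎

Theorem A still gives this program a certificate over each individual finite field. Proposition 7.1 rules out only a uniform certificate. We leave open whether a uniform Lilac derivation of another shape exists.
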